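# The Rate of Convergence of Zero-Rate Bounds for List Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** With $M$ messages and list size $L$, the best error exponent of a discrete memoryless channel tends to the zero-rate reliability as $M\to\infty$. The known general proofs bound the gap by $O((\log\log M)^{-1/2})$ at best. We show that the gap is $\Theta(1/M)$, for every $L$, when the transition probabilities are positive and the optimal input distribution is a nondegenerate maximum. The same argument gives the exact order $\Theta(1/M)$ for list decoding of spherical codes, which Alon, Bukh and Polyanskiy left open. We then consider binary codes with even list size $L\ge4$ whose decoding radius exceeds the zero-rate threshold by $\varepsilon$. Only Ramsey-type upper bounds were known for their size. We prove a bound polynomial in $1/\varepsilon$, and we show that for $L=4$ no linear bound holds.

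## I. Introduction

Let $P(y|x)$ be a discrete memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$. One of $M$ equally likely messages is sent with a code of length $n$, and the decoder fails if the message is missing from its list of $L$ candidates. We write $K=L+1$ and assume that any $K$ inputs have a common output. If $P_e(L,M,n)$ is the least achievable probability of error, set
$$E_{L,M}=\limsup_{n\to\infty}-\frac1n\log P_e(L,M,n).$$
For $\mathbf x\in\mathcal X^K$ and a distribution $p$ on $\mathcal X$, define
$$d(\mathbf x)=-\log\sum_y\prod_{j=1}^KP(y|x_j)^{1/K},\qquad B(p)=\sum_{\mathbf x}p(x_1)\cdots p(x_K)\,d(\mathbf x).$$
As $M$ grows, $E_{L,M}$ decreases to the zero-rate reliability $E_L(0^+)=\max_pB(p)$. This is due to Berlekamp for $L=1$ [1] and to Blinovsky for general $L$ [2]. Bondaschi and Dalai [3] gave a complete proof based on a Ramsey-theoretic result of Komlós [4]. We denote the limit by $E_*$ and assume $E_*>0$.

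Plotkin's double counting bounds the average of $d$ over a code by $E_*+O(1/M)$. However, $K$ codewords with an asymmetric joint type can be distinguished better than $d$ suggests. The known proofs first remove this asymmetry, and that step is expensive. Berlekamp's recursion leaves a gap of order $(\log\log M)^{-1/2}$, and the hypergraph Ramsey theorem leaves an iterated logarithm. The order $1/M$ was obtained in [1] for $L=1$ on pairwise reversible channels, where asymmetry plays no role.

Call the channel *nondegenerate* if there are a distribution $Q$ with $B(Q)=E_*$ and a constant $c>0$ such that, with $S$ the support of $Q$,
$$B(p)\le E_*-c\big(\|p-Q\|^2+p(\mathcal X\setminus S)\big)\quad\text{for all }p.\tag{1}$$
This is the usual second-order condition at a unique maximum. For every nondegenerate channel with positive transition probabilities, we prove
$$E_{L,M}=E_L(0^+)+\Theta(1/M).\tag{2}$$
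In particular, (2) holds for all $L$ on every binary-input channel with positive transition probabilities.

The same difficulty arises with adversarial errors. For $M$ unit vectors, Alon, Bukh and Polyanskiy [5] showed that the best list-decoding radius exceeds its limit by $\Omega(1/M)$ and by $O(M^{-2K/(K^2-K+2)})$. We show that the true order is $1/M$.

For binary codes, the zero-rate radius is $\tau_L=\frac12-2^{-2k-1}\binom{2k}{k}$ with $k=\lceil L/2\rceil$ [6]. Let $M_L(\varepsilon)$ be the largest size of a binary code, of any length $n$, with at most $L$ words in every Hamming ball of radius less than $(\tau_L+\varepsilon)n$. It is proved in [5] that $M_L(\varepsilon)=\Theta(1/\varepsilon)$ for odd $L$ and that $M_2(\varepsilon)=\Theta(\varepsilon^{-3/2})$. (The parameter called $L$ there is our $K$.) Resch, Yuan and Zhang [7] obtained $\Theta(1/\varepsilon)$ for all larger alphabets. The remaining case is binary codes with even $L\ge4$, where the upper bound has been of tower type. We prove
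$$M_L(\varepsilon)=O(\varepsilon^{-C_L})\quad\text{for even }L\ge4,\qquad M_4(\varepsilon)=\Omega(\varepsilon^{-5/4}).\tag{3}$$
We do not determine the best exponent, and our $C_L$ is large.

Section II bounds what a code can gain from asymmetry. Section III gives a weak symmetrization, using the conditioning argument of Montanari [8] and Raghavendra and Tan [9]. Section IV needs this only at a fixed accuracy, and derives (2) and the spherical result from a self-improving variance inequality. Turning one-sided bounds on inner products into linear bounds on code size is in the spirit of [10]. Section V proves (3), using a variant of Sidelnikov's moment inequality [11] and the Cayley graphs of Alon [12] and Alon and Kahale [13].

## II. Minimum Discrepancy and the Gain from Asymmetry

In Sections II–IV, $c$, $C$ and implied constants depend only on the channel and on $L$, and may change from line to line. Unmarked norms are Euclidean, and $\operatorname{avg}_i$ is the average over the $n$ coordinates. Codewords are indexed by messages and may repeat; a tuple is *distinct* if its messages are.

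For a probability vector $\boldsymbol\alpha$ of length $K$ and a distribution $q$ on $\mathcal X^K$, put
$$\mu_{\mathbf x}(\boldsymbol\alpha)=-\log\sum_y\prod_jP(y|x_j)^{\alpha_j},\qquad D(q)=\max_{\boldsymbol\alpha}\sum_{\mathbf x}q(\mathbf x)\mu_{\mathbf x}(\boldsymbol\alpha),$$
where $y$ runs over the common outputs of $x_1,\dots,x_K$. The minimum discrepancy $D_{\min}(\mathcal C)$ is the least value of $D$ on the joint types of distinct $K$-tuples of $\mathcal C$.

By [3, Sec. II], the maximal probability of error is at least $e^{-n(D_{\min}+o(1))}$, uniformly over codes. The union bound gives $P_e\le M^Ke^{-nD_{\min}}$. Repeating all coordinates leaves joint types unchanged, so
$$E_{L,M}=\sup\{D_{\min}(\mathcal C):|\mathcal C|=M\},\tag{4}$$
with no restriction on the length.

The function $D$ is bounded and Lipschitz. If $q$ is symmetric, concavity places the maximum at the uniform vector $\widetilde{\boldsymbol\alpha}$, so that $D(q)=\langle d,q\rangle$. For positive channels, a departure from symmetry helps only to second order.

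**Lemma 2.1.** *Let all transition probabilities be positive, and let $q_0$ be symmetric with $\langle d,q_0\rangle\ge E_*/2$. Then every $q$ satisfies*
$$D(q)\le\langle d,q\rangle+C\|q-q_0\|^2.$$

*Proof.* Let $\ell_x$ be the vector $\log P(\cdot|x)$ with its arithmetic mean subtracted. Take a direction $v$ with $\sum_jv_j=0$. The second derivative of $-\mu_{\mathbf x}$ along $v$ is the variance of $\sum_jv_j\ell_{x_j}(y)$ under a distribution on $\mathcal Y$ that is bounded below. It is therefore at least $c\|\sum_jv_j\ell_{x_j}\|^2$. By symmetry,
$$\mathbb E_{q_0}\Big\|\sum_jv_j\ell_{x_j}\Big\|^2=\tfrac12\|v\|^2\,\mathbb E_{q_0}\|\ell_{x_1}-\ell_{x_2}\|^2.$$
The last expectation is bounded below, because $d(\mathbf x)=0$ when all $\ell_{x_j}$ coincide. Thus $\sum_{\mathbf x} q_0(\mathbf x)\mu_{\mathbf x}$ is strongly concave, with its maximum at $\widetilde{\boldsymbol\alpha}$. Writing $q=q_0+(q-q_0)$, we obtain
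$$\sum_{\mathbf x}q(\mathbf x)\big(\mu_{\mathbf x}(\boldsymbol\alpha)-d(\mathbf x)\big)\le-c\|\boldsymbol\alpha-\widetilde{\boldsymbol\alpha}\|^2+C\|q-q_0\|\,\|\boldsymbol\alpha-\widetilde{\boldsymbol\alpha}\|.$$
Maximizing over $\boldsymbol\alpha$ proves the lemma. ∎

Every positive binary-input channel satisfies (1). Indeed, $d$ is then a strictly concave function of the number of ones in $\mathbf x$. Its Bernstein polynomial $B$ has negative second derivative and vanishes at both endpoints. Positivity, however, cannot be dropped from (2).

**Example 1.** Consider the Z-channel with $P(0|0)=1$ and $P(0|1)=e^{-\beta}$, and let $L=1$. Here $D(q)=\beta\max\{q(0,1),q(1,0)\}$ and $E_*=\beta/4$, and (1) holds.

For even $N$, form one group of $N$ words for each integer $0\le j\le\sqrt N/4$. The columns run over all binary vectors having $N/2+j$ ones in group $j$, for every $j$. With $p_j=\frac12+\frac jN$, the value of $D/\beta$ is $p_j(1-p_j)N/(N-1)$ inside group $j$, and $p_j(1-p_k)$ between groups $j>k$. Both are at least $\frac14+\frac1{8N}$. Hence $E_{1,M}-E_*=\Omega(M^{-2/3})$. □

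## III. Symmetrization by Conditioning

Let $p_i$ be the distribution of the $i$-th symbol of a uniformly chosen codeword.

**Lemma 3.1.** *Every code with $M$ words has $D_{\min}\le E_*+O((\log M)^{-1/4})$. If (1) holds, then*
$$D_{\min}\le E_*-c\operatorname{avg}_i\|p_i-Q\|^2+O\big((\log M)^{-1/4}\big).\tag{5}$$

*Proof.* We may assume that $M$ is large. Let $T=\lfloor\log M/(2\log|\mathcal X|)\rfloor$. Take a uniform codeword $a$ and independent uniform coordinates $i,i',i_1,i_2,\dots$. The numbers $H_t=\mathbb E\,H(a_i|a_{i_1},\dots,a_{i_t})$ lie in $[0,\log|\mathcal X|]$, and
$$H_t-H_{t+1}=\mathbb E\,I(a_i;a_{i'}|a_{i_1},\dots,a_{i_t}).$$
We can thus fix $t<T$ and $i_1,\dots,i_t$ so that this information, averaged over $i,i'$, is $O(1/T)$. The symbols in these coordinates divide the code into at most $\sqrt M$ cells.

Choose a cell with probability proportional to its size. Draw $K$ independent words from it, and let $q$ be their joint type. The tuple fails to be distinct with probability at most $K^2/\sqrt M$.

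Let $p_i'$ and $p'_{ii'}$ be the one- and two-coordinate distributions of the cell. Given the cell, $q$ has the symmetric mean $q'=\operatorname{avg}_i(p_i')^{\otimes K}$, and
$$\operatorname{Var}q(\mathbf x)=\operatorname{avg}_{i,i'}\Big[\prod_jp'_{ii'}(x_j,x_j)-\prod_jp'_i(x_j)p'_{i'}(x_j)\Big]\le K\operatorname{avg}_{i,i'}\|p'_{ii'}-p'_i\otimes p'_{i'}\|_1.$$
Pinsker's and Jensen's inequalities give $\mathbb E\|q-q'\|=O(T^{-1/4})$. Since $D(q')=\operatorname{avg}_iB(p'_i)$, we get
$$D_{\min}\le\mathbb E\operatorname{avg}_iB(p_i')+O(T^{-1/4}).$$
This proves the first claim. The second follows from (1), convexity and $\mathbb E p_i'=p_i$. ∎

**Lemma 3.2.** *Assume (1) and $D_{\min}\ge E_*$. Let $q$ be the joint type of $K$ independent uniform codewords. For every $\eta>0$ there is a constant $C_\eta$, independent of the code, with*
$$\Pr\{\|q-Q^{\otimes K}\|>\eta\}\le C_\eta/M.$$

*Proof.* Fix $\eta'>0$. By (5), there is an $M_0$ such that every subcode of size $M_0$ has $\operatorname{avg}_i\|p_i-Q\|\le\eta'$. So for any symbol $x$ and weights $w_i\in[0,1]$, fewer than $2M_0$ words $a$ satisfy
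$$\big|\operatorname{avg}_iw_i(\mathbf 1\{a_i=x\}-Q(x))\big|>\eta'.$$
Otherwise $M_0$ of them would deviate with the same sign.

By telescoping, $q(\mathbf x)-\prod_jQ(x_j)$ is a sum of $K$ averages of this form. In the $j$-th, the word is $a_j$ and the weights are $\prod_{l<j}\mathbf 1\{a_{l,i}=x_l\}\prod_{l>j}Q(x_l)$, which do not depend on $a_j$. Take $\eta'$ small and apply the union bound over $j$ and $\mathbf x$. ∎

## IV. Bound on $E_{L,M}$ for $L$-list Decoding

In this section the channel is positive and nondegenerate. Let $a_1,\dots,a_K$ be independent uniform codewords with joint type $q$. Define
$$Z=E_*-\langle d,q\rangle,\qquad V=\mathbb E\|q-\mathbb Eq\|^2,\qquad\Delta=\mathbb EZ=\operatorname{avg}_i\big(E_*-B(p_i)\big)\ge0.$$
We first show that the single statistic $Z$ controls all fluctuations of $q$, except those caused by differing compositions.

**Lemma 4.1.** *If the compositions of the codewords are pairwise within distance $\rho$, then $V\le C(\mathbb EZ^2+\rho^2)$.*

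*Proof.* By (1), both $\operatorname{avg}_i\|p_i-Q\|^2$ and $\operatorname{avg}_ip_i(\mathcal X\setminus S)$ are $O(\Delta)$. Each word therefore has a fraction $O(\Delta+\rho)$ of its symbols outside $S$. Replace these by a fixed symbol of $S$, which changes $q$ and $Z$ by $O(\Delta+\rho)$. With $\Delta$ keeping its original value, the new code has compositions within $O(\rho)$ and satisfies
$$\operatorname{avg}_i\|p_i-Q\|^2=O(\Delta).\tag{6}$$
The original code has $\Delta^2\le\mathbb EZ^2$, so it suffices to prove $V\le C(\operatorname{Var}Z+\Delta^2+\rho^2)$ for the new one.

Let $v_a(i)\in\mathbb R^S$ have entries $\mathbf 1\{a_i=x\}-p_i(x)$. Put
$$\Sigma_{ii'}=\mathbb E\,v_a(i)v_a(i')^{\mathsf T},\qquad s^2=\operatorname{avg}_{i,i'}\|\Sigma_{ii'}\|_F^2=\mathbb E\big(\operatorname{avg}_i\langle v_{a_1}(i),v_{a_2}(i)\rangle\big)^2.$$
Then $q-\mathbb Eq$ is the sum, over nonempty $A\subseteq\{1,\dots,K\}$, of the uncorrelated terms
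$$q_A(\mathbf x)=\operatorname{avg}_i\prod_{j\in A}v_{a_j}(i)_{x_j}\prod_{j\notin A}p_i(x_j).$$
For $|A|\ge2$, expanding the square gives $\mathbb Eq_A(\mathbf x)^2\le s^2$.

For $|A|=1$, write the second product as $w+\delta_i$, where $w$ is its value at $Q$. The part with $w$ is $O(\rho)$. By Cauchy–Schwarz and (6), the other part has second moment at most $s\operatorname{avg}_i\delta_i^2=O(s\Delta)$. Hence
$$V\le C(s^2+\Delta^2+\rho^2).\tag{7}$$

It remains to bound $s$. We have $\operatorname{Var}Z\ge\mathbb EZ_{12}^2$, where
$$Z_{12}=-\langle d,q_{\{1,2\}}\rangle=\operatorname{avg}_i\,v_{a_1}(i)^{\mathsf T}H_i\,v_{a_2}(i),\qquad H_i=-\frac{\nabla^2B(p_i)}{K(K-1)}.$$
By (1) and continuity, $H_i\succeq cI$ on the zero-sum vectors of $\mathbb R^S$ whenever $p_i$ lies in a fixed neighborhood of $Q$. Let $G$ be the set of these coordinates. By (6), the other coordinates contribute $O(\Delta)$ to $Z_{12}$, and also to $\operatorname{avg}_i\langle v_{a_1}(i),v_{a_2}(i)\rangle$.

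The rows and columns of $\Sigma_{ii'}$ sum to zero. The contribution of $G$ to $Z_{12}$ therefore has second moment
$$\frac1{n^2}\sum_{i,i'\in G}\operatorname{Tr}\big(H_i\Sigma_{ii'}H_{i'}\Sigma_{ii'}^{\mathsf T}\big)\ge\frac{c^2}{n^2}\sum_{i,i'\in G}\|\Sigma_{ii'}\|_F^2.$$
The right side is $c^2$ times the second moment of the contribution of $G$ to $\operatorname{avg}_i\langle v_{a_1}(i),v_{a_2}(i)\rangle$. Thus $s^2\le C(\operatorname{Var}Z+\Delta^2)$, and (7) completes the proof. ∎

**Lemma 4.2.** *Suppose that $D_{\min}\ge E_*+\varepsilon$ with $\varepsilon>0$, and that the compositions are pairwise within distance $\rho$. Let $\bar p$ be their average. Then*
$$\varepsilon+\|\bar p-Q\|^2\le C(\rho^2+1/M).$$

*Proof.* We may assume that $M$ is large. Lemma 3.2 then gives $\langle d,\mathbb Eq\rangle\ge E_*/2$. By Lemma 2.1, every distinct tuple satisfies
$$Z\le-\varepsilon+C\|q-\mathbb Eq\|^2.\tag{8}$$
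The other tuples have probability $O(1/M)$. Since $\mathbb EZ\ge0$, this one-sided bound implies
$$\mathbb E|Z|\le2\,\mathbb EZ_+\le C(V+1/M).$$
Also $|Z|\le C\|q-Q^{\otimes K}\|$, so Lemma 3.2 gives
$$\mathbb EZ^2\le C\eta\,\mathbb E|Z|+CC_\eta/M.$$
Combining these with Lemma 4.1,
$$V\le C\eta V+C\rho^2+C'_\eta/M,\tag{9}$$
where $C$ does not depend on $\eta$. Fixing $\eta=1/(2C)$ gives $V=O(\rho^2+1/M)$. Taking expectations in (8) now yields $\varepsilon+\Delta=O(\rho^2+1/M)$. Finally, $\Delta\ge c\|\bar p-Q\|^2$ by (1) and convexity. ∎

**Theorem 4.3.** *For every $L\ge1$ and every nondegenerate channel with positive transition probabilities, $E_{L,M}=E_L(0^+)+\Theta(1/M)$.*

*Proof.* Let $D_{\min}=E_*+\varepsilon$ with $\varepsilon>0$. Sort the words by the distance of their composition from $Q$. Class $0$ has distance at most $\sqrt\varepsilon$, and class $j\ge1$ has distance in $(2^{j-1}\sqrt\varepsilon,2^j\sqrt\varepsilon]$.

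For a small constant $\delta$, split class $j$ into $O_\delta(1)$ parts whose compositions have diameter at most $\delta2^j\sqrt\varepsilon$. A nonempty part with $M'$ words satisfies
$$c\,4^j\varepsilon\le C(\delta^24^j\varepsilon+1/M').$$
This is Lemma 4.2 if $M'\ge K$, and it is trivial otherwise because $4^j\varepsilon$ is bounded. For small enough $\delta$ we get $M'=O(4^{-j}/\varepsilon)$. Summing over the parts gives $M=O(1/\varepsilon)$, which by (4) is the upper bound.

For the lower bound, take a type $p$ with denominator $M$, support $S$ and $\|p-Q\|=O(1/M)$. As $Q$ is stationary within its face, $B(p)=E_*-O(M^{-2})$. Use as columns all sequences of length $M$ and type $p$. All distinct tuples then have the same symmetric joint type, with some discrepancy $U$.

Let $B'=\mathbb E\,d(X_1,X_1,X_3,\dots,X_K)$ for independent $X_j\sim Q$. Comparing sampling with and without replacement gives
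$$U=B(p)+\binom K2\frac{E_*-B'}M+O(M^{-2}).$$
By Cauchy–Schwarz, $2d(x_1,x_2,\dots)\ge d(x_1,x_1,\dots)+d(x_2,x_2,\dots)$, strictly when $P(\cdot|x_1)\ne P(\cdot|x_2)$. Since $E_*>0$, the set $S$ contains such a pair. Hence $B'<E_*$. ∎

The argument is shorter for spherical codes.

**Theorem 4.4.** *Consider $M$ unit vectors in a Euclidean space of any dimension. If no ball of radius less than $\sqrt{1-1/K}+\varepsilon$ contains $K$ of them, then $M=O_K(1/\varepsilon)$. The regular simplex attains this order.*

*Proof.* The smallest ball containing unit vectors $a_1,\dots,a_K$ has squared radius $1-\min_{\boldsymbol\alpha}\|\sum_j\alpha_ja_j\|^2$. For the regular simplex this is $(1-1/K)M/(M-1)$, which proves the last claim. In general, the hypothesis gives
$$\min_{\boldsymbol\alpha}\Big\|\sum_j\alpha_ja_j\Big\|^2\le\frac1K-\varepsilon\tag{10}$$
for distinct tuples.

Put $g_{jk}=\langle a_j,a_k\rangle$ and $Z=K^{-2}\sum_{j\ne k}g_{jk}$. Then
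$$\Big\|\sum_j\alpha_ja_j\Big\|^2\ge\frac1K+Z+\|\boldsymbol\alpha-\widetilde{\boldsymbol\alpha}\|^2-C\|\boldsymbol\alpha-\widetilde{\boldsymbol\alpha}\|\max_{j\neq k}|g_{jk}|.$$
So (10) implies $Z\le-\varepsilon+C\sum_{j\ne k}g_{jk}^2$, the analogue of (8).

For independent uniform words let $V=\mathbb Eg_{12}^2$. Both $\mathbb Eg_{12}$ and $\mathbb Eg_{12}g_{13}$ are nonnegative. Hence $\mathbb EZ\ge0$ and $V\le C\,\mathbb EZ^2$.

Next, fix a unit vector $z$ and consider the words with $\langle a,z\rangle\ge\eta$. At most $\eta^{-2}$ of them can have pairwise negative inner products, as the norm of their sum shows. By (10), no $K$ of them have pairwise nonnegative inner products. Ramsey's theorem for graphs bounds their number in terms of $\eta$ and $K$. Taking $z=\pm a_1$ gives $\Pr\{|g_{12}|\ge\eta\}\le C_\eta/M$.

The derivation of (9) now applies with $\rho=0$. It gives $V=O(1/M)$, and then $\varepsilon=O(1/M)$. ∎

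## V. Binary Codes with Even List Size

Let $K\ge5$ be odd. Words are now elements of $\{\pm1\}^n$, with inner product $\langle a,b\rangle=\operatorname{avg}_ia_ib_i$. Asymmetry helps to first order in this problem, so there is no analogue of Lemma 2.1. We look instead for a tuple in which positive pair correlations outweigh all other terms.

For words $a_1,\dots,a_K$, put $g_A=\operatorname{avg}_i\prod_{j\in A}a_{j,i}$. For a probability vector $\boldsymbol\alpha$, let $\hat f_{\boldsymbol\alpha}(A)$ be the Fourier coefficients of $|\sum_j\alpha_jx_j|$ on $\{\pm1\}^K$. They have modulus at most $1$ and vanish for odd $|A|$. Define
$$F(\boldsymbol\alpha)=\operatorname{avg}_i\Big|\sum_j\alpha_ja_{j,i}\Big|=\sum_A\hat f_{\boldsymbol\alpha}(A)g_A,\qquad\theta=1-2\tau_L=2^{-L}\binom L{L/2}.$$

By the minimax theorem, some $y\in[-1,1]^n$ has $\langle a_j,y\rangle\ge\min F$ for all $j$. Keeping these $K$ inner products fixed, we may move $y$ to a vertex of the resulting polytope. At most $K$ of its entries then differ from $\pm1$, and rounding them costs at most $K/n$. Thus, in a code counted by $M_L(\varepsilon)$, every distinct tuple satisfies
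$$\min_{\boldsymbol\alpha}F(\boldsymbol\alpha)\le\theta-2\varepsilon+K/n.\tag{11}$$

**Lemma 5.1.** *There is a $\kappa=\kappa(K)>0$ such that, for all $\boldsymbol\alpha$:*

1. *$\hat f_{\boldsymbol\alpha}(\emptyset)\ge\theta$ and $\hat f_{\boldsymbol\alpha}(\{j,k\})\ge0$;*
2. *$\sum_A\hat f_{\boldsymbol\alpha}(A)p^{|A|}\ge\theta+\kappa p^2$ for $|p|\le1$;*
3. *$\hat f_{\boldsymbol\alpha}(\emptyset)-\theta+\hat f_{\boldsymbol\alpha}(\{1,2\})+\hat f_{\boldsymbol\alpha}(\{3,4\})\ge\kappa$.*

*Proof.* The pair coefficients are nonnegative because the absolute value is convex. Next,
$$\Big|\sum_j\alpha_jx_j\Big|\ge\operatorname{maj}(x)\sum_j\alpha_jx_j.\tag{12}$$
For independent signs of mean $p$, the right side has expectation $\beta(p)=\mathbb E|\sum_jx_j|/K$. This function is even, $\beta(0)=\theta$, and
$$\beta''(p)=\tfrac{K-1}2\Pr\{|x_3+\dots+x_K|=1\}>0\quad\text{for }|p|<1.$$
This proves 1 and 2.

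For 3, by compactness it is enough to show that the three nonnegative terms cannot all vanish. Suppose they do. Then (12) is an equality everywhere, so any $(K+1)/2$ of the weights sum to at least $1/2$. Majority has coefficients $\theta$ in degree one and $-\theta/(K-2)$ in degree three. Hence
$$\hat f_{\boldsymbol\alpha}(\{1,2\})=\theta\,\frac{(K-1)(\alpha_1+\alpha_2)-1}{K-2},$$
and similarly for $\{3,4\}$. It follows that $\alpha_1+\alpha_2=\alpha_3+\alpha_4=1/(K-1)$.

For $K=5$, the three smallest of these four weights sum to at most $3/8$. For $K\ge7$, these four and the $(K-7)/2$ smallest remaining weights sum to at most $\frac{K-5}{2(K-4)}$. Both values are below $1/2$, a contradiction. ∎

The next lemma is a dimension-free form of Sidelnikov's inequality. For random variables, $\|\cdot\|_r$ denotes the $L^r$ norm.

**Lemma 5.2.** *For every $T$ there are an integer $k$ and an $\eta>0$ with the following property. Let $v_1,v_2$ be independent copies of a finitely supported Euclidean random vector $v$. Put $h=\langle v_1,v_2\rangle$ and $s=\|h\|_2$. If $\|\mathbb Ef(v)v\|^2\le\eta s$ for all functions $f$ with $|f|\le1$, then $\|h\|_{2k}\ge Ts$.*

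*Proof.* Choose $k\ge3$ so that $N=(2k-1)!!$ exceeds $2T^{2k}$, and suppose that $\|h\|_{2k}<Ts$. Let $\Sigma=\mathbb Evv^{\mathsf T}$, so that $\operatorname{Tr}\Sigma^2=s^2$. With four independent copies of $v$ and $h_{jl}=\langle v_j,v_l\rangle$,
$$\operatorname{Tr}\Sigma^4=\mathbb E\,h_{12}h_{23}h_{34}h_{41}.$$
Replace $h_{23}$ and $h_{41}$ by zero where their modulus exceeds $Us$. By Hölder's inequality, the error is at most $2\|h\|_5^5/(Us)\le2T^5s^4/U$. Conditioning on $v_3,v_4$ and applying the hypothesis bounds the truncated expectation by $U^2\eta s^4$. Choosing $U$ large and then $\eta$ small, we obtain $\operatorname{Tr}\Sigma^4\le s^4/N$.

For each of the $N$ pairings $\pi$ of $2k$ indices, let $\Sigma_\pi$ be the tensor with a copy of $\Sigma$ on each pair. Jensen's inequality gives
$$\langle\mathbb Ev^{\otimes2k},\Sigma_\pi\rangle=\mathbb E\langle v,\Sigma v\rangle^k\ge s^{2k}.$$
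The product $\langle\Sigma_\pi,\Sigma_{\pi'}\rangle$ has one factor $\operatorname{Tr}\Sigma^{2l}$ for each cycle of length $2l$ in $\pi\cup\pi'$. It equals $s^{2k}$ if $\pi=\pi'$, and is at most $s^{2k-4}\operatorname{Tr}\Sigma^4$ otherwise. So $\|\sum_\pi\Sigma_\pi\|^2\le2Ns^{2k}$. By Cauchy–Schwarz,
$$\mathbb Eh^{2k}=\|\mathbb Ev^{\otimes2k}\|^2\ge Ns^{2k}/2>(Ts)^{2k},$$
a contradiction. ∎

**Theorem 5.3.** *For every even $L\ge4$ there are constants $C_L$ and $\Lambda$ such that $M_L(\varepsilon)\le\Lambda\varepsilon^{-C_L}$ for $0<\varepsilon\le1$.*

*Proof.* We fix constants in the following order, each depending only on $K$. Take $\delta$ small and $t\ge1$ large. Let $k,\eta$ be given by Lemma 5.2 for $T=16t/\delta$, and put $r=2k+1$. Let
$$C=C_L=\max\{2r+2,\;8/(\delta\eta)\}.$$
Finally, take $\Lambda$ large. Suppose that a code with $M>\Lambda\varepsilon^{-C}$ words satisfies (11).

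For a distribution $\nu$ on the code, let $a,b$ be independent with law $\nu$. Define
$$p=\mathbb Ea,\qquad m=\langle p,p\rangle,\qquad R_{ii'}=\mathbb Ea_ia_{i'},\qquad\sigma^2=\mathbb E\langle a,b\rangle^2=\operatorname{avg}_{i,i'}R_{ii'}^2.$$
Then $m\le\sigma$ and $n^{-1/2}\le\sigma\le1$, and $\sigma$ is convex in $\nu$. Put $\Phi=\sigma+m$.

*Choice of $\nu$.* Under the uniform distribution, $K$ independent words have $\mathbb Eg_A^2=\operatorname{avg}_{i,i'}R_{ii'}^{|A|}\le\sigma^2$ for nonempty even $A$. By Markov's inequality, some distinct tuple has $\min F\ge\theta-2^{K+1}\sigma$. Since $K/n\le K\sigma$, (11) shows that the uniform distribution has $\sigma\ge\delta\varepsilon$.

From now on, let $\nu$ maximize $\Phi(\nu)^C/\max_a\nu(a)$. Comparison with the uniform distribution gives
$$\max_a\nu(a)\le\xi\sigma^C,\qquad\xi=(2/\delta)^C/\Lambda,\tag{13}$$
and $\xi$ is as small as we wish. Maximality also gives, for every distribution $\nu'$,
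$$\nu'\le u\nu\quad\Longrightarrow\quad\Phi(\nu')\le u^{1/C}\Phi(\nu).\tag{14}$$

Given $|f|\le1$, put $f_0=(f-\mathbb Ef)/2$ and consider the two distributions $(1\pm f_0)\nu$. Their average value of $\sigma$ is at least $\sigma(\nu)$, and their average value of $m$ is $m(\nu)+\|\mathbb Ef_0(a)a\|^2$. By (14),
$$\|\mathbb Ef(a)(a-p)\|^2\le4(2^{1/C}-1)\Phi\le8\sigma/C.\tag{15}$$

We shall find a distinct tuple with
$$\min_{\boldsymbol\alpha}F(\boldsymbol\alpha)\ge\theta+\kappa\sigma/4.\tag{16}$$
This contradicts (11), because $K/n\le K\sigma/\sqrt n$ and $n\ge\log_2\Lambda$. Let
$$h=\langle a-p,b-p\rangle,\qquad s^2=\mathbb Eh^2=\operatorname{avg}_{i,i'}(R_{ii'}-p_ip_{i'})^2.$$
The triangle inequality gives $\sigma\le m+s$.

*Case 1: $s\le\delta\sigma$.* Then $m\ge\sigma/2$. Draw $K$ independent words from $\nu$. By Lemma 5.1(2), $\mathbb EF(\boldsymbol\alpha)\ge\theta+\kappa\sigma/2$ for every $\boldsymbol\alpha$. For $|A|\ge2$, Cauchy–Schwarz gives
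$$\operatorname{Var}g_A=\operatorname{avg}_{i,i'}\big(R_{ii'}^{|A|}-(p_ip_{i'})^{|A|}\big)\le Ks(\sigma+m)\le2K\delta\sigma^2.$$
For small $\delta$, the sum of $|g_A-\mathbb Eg_A|$ over even $A$ is thus at most $\kappa\sigma/4$ with probability at least $1/2$. By (13), some tuple with this property is distinct, and it satisfies (16).

*Case 2: $s>\delta\sigma$.* By (15), Lemma 5.2 applies to $v=a-p$ and gives $\|h\|_{2k}\ge16t\sigma$. Let $g=\langle a,b\rangle$. Since
$$h=g-\mathbb E[g|a]-\mathbb E[g|b]+\mathbb Eg,$$
we have $\|g\|_r\ge\|g\|_{2k}\ge4t\sigma$. The number $r$ is odd and $\mathbb Eg^r=\|\mathbb Ea^{\otimes r}\|^2\ge0$, so $\mathbb Eg_+^r\ge(4t\sigma)^r/2$. Hence there is a $\gamma\in[t\sigma,1]$ with
$$\Pr\{g\ge\gamma\}\ge\rho,\qquad\rho=(\sigma/\gamma)^{r+1}.$$
Otherwise, integrating the tail would give $\mathbb Eg_+^r\le(r+1)(t\sigma)^r$.

Call $b$ a *neighbor* of $a$ if $\langle a,b\rangle\ge\gamma$. The words whose neighbors have mass at least $\rho/2$ themselves have mass at least $\rho/2$. Draw $a_1$ from $\nu$ conditioned on this set, and then draw $a_2$ from $\nu$ conditioned on being a neighbor of $a_1$. Let $(a_3,a_4)$ be an independent copy of this pair, and draw $a_5,\dots,a_K$ independently from $\nu$.

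Each word is drawn from a law that is at most $(2/\rho)\nu$. By (13), such a law has atoms at most $2\xi$, so the tuple is distinct with probability greater than $1/2$. By (14), its value of $\sigma$ is at most
$$2\sigma(2/\rho)^{1/C}\le4\sqrt{\gamma\sigma}\le4\gamma/\sqrt t.$$

Let $A$ be nonempty and even, and different from $\{1,2\}$ and $\{3,4\}$. It meets at least two of the independent blocks $\{1,2\},\{3,4\},\{5\},\dots,\{K\}$. In each of two such blocks, select the last index belonging to $A$, and condition on the other words indexed by $A$. The two selected words are then independent, with laws at most $(2/\rho)\nu$. If $R'$ and $R''$ are the matrices of these laws, the conditional second moment of $g_A$ is at most
$$\operatorname{avg}_{i,i'}|R'_{ii'}R''_{ii'}|\le16\gamma^2/t.$$
For large $t$, the sum of $|g_A|$ over all these sets is therefore at most $\kappa\gamma/2$ with probability at least $1/2$.

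Choose a distinct tuple with this property. Both $g_{\{1,2\}}$ and $g_{\{3,4\}}$ are at least $\gamma$, and $\gamma\le1$. Parts 1 and 3 of Lemma 5.1 give
$$F(\boldsymbol\alpha)\ge\theta+\kappa\gamma-\kappa\gamma/2$$
for all $\boldsymbol\alpha$, which implies (16). ∎

Finally, we show that the linear bound for odd $L$ fails at $L=4$. The codewords will be pairwise uncorrelated, and the whole gain comes from correlations of order four.

**Theorem 5.4.** $M_4(\varepsilon)=\Omega(\varepsilon^{-5/4})$.

*Proof.* We start with the construction of [12], [13]. Let $q$ be a large power of $2$, and let $G=\mathbb F_q^5$. Put
$$u(w)=(w,w^3,w^5,w^7,w^9),\qquad W_b=\{w\ne0:\operatorname{Tr}(w^{11})=b\},$$
$$\Gamma=\{u(w_0)+u(w_1):w_0\in W_0,\ w_1\in W_1\}.$$
By the BCH bound, any ten or fewer vectors $u(w)$ with distinct nonzero $w$ are linearly independent over $\mathbb F_2$. Hence $|\Gamma|=|W_0||W_1|$. Also, no five elements of $\Gamma$ sum to zero, since an odd number of terms from $W_0$ survive cancellation.

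The Weil bound states that $|\sum_w(-1)^{\operatorname{Tr}f(w)}|\le(\deg f-1)\sqrt q$ for polynomials $f$ of odd degree [14]. It gives $|W_b|=q/2+O(\sqrt q)$. It also gives $|\sum_{w\in W_b}\chi(u(w))|\le10\sqrt q$ for every nontrivial character $\chi$ of $G$. For such characters put
$$\varphi(\chi)=-\frac1{100q}\sum_{z\in\Gamma}\chi(z)\in[-1,1],$$
and let $\varphi$ vanish at the trivial character. For uniform $\chi$,
$$\mathbb E\,\varphi(\chi)\chi(z)=\frac{|\Gamma|q^{-5}-\mathbf 1\{z\in\Gamma\}}{100q}.\tag{17}$$

Generate a random column $(X_a)_{a\in G}$ as follows. Choose $\chi$ uniformly. With probability $(1-\varphi(\chi))/2$ let $\lambda=1/\sqrt2$, and otherwise choose $\lambda$ uniformly from $\{0,1\}$. Then
$$\mathbb E[\lambda^2|\chi]=\tfrac12,\qquad\mathbb E[\lambda^4|\chi]=\tfrac38+\tfrac18\varphi(\chi).$$
Given $\chi$ and $\lambda$, let the $X_a$ be independent signs with means $\lambda\chi(a)$.

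Distinct indices have $\mathbb EX_aX_b=0$. By (17), four distinct indices whose sum lies outside $\Gamma$ have $\mathbb EX_aX_bX_cX_e\ge c_0q^{-4}$, for an absolute constant $c_0>0$.

Among any five distinct indices, the five sums of four of them add up to zero. So one of these sums lies outside $\Gamma$. For the corresponding four indices,
$$\tfrac14\mathbb E|X_a+X_b+X_c+X_e|=\tfrac38-\tfrac18\mathbb EX_aX_bX_cX_e\le\tfrac38-\tfrac{c_0}8q^{-4}.$$
Take a long code whose empirical column distribution approximates this law closely enough. Every center then has average relative distance at least $\frac5{16}+\frac{c_0}{32}q^{-4}$ from these four words, and $\tau_4=\frac5{16}$. We obtain $q^5$ words with $\varepsilon=c_0q^{-4}/32$. Since $q$ ranges over all large powers of $2$, the theorem follows. ∎

## References

[1] C. E. Shannon, R. G. Gallager and E. R. Berlekamp, "Lower bounds to error probability for coding on discrete memoryless channels. II," *Inf. Control*, vol. 10, 1967.

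[2] V. M. Blinovsky, "Error probability exponent of list decoding at low rates," *Probl. Inf. Transm.*, vol. 37, 2001.

[3] M. Bondaschi and M. Dalai, "A revisitation of low-rate bounds on the reliability function of discrete memoryless channels for list decoding," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[4] J. Komlós, "A strange pigeon-hole principle," *Order*, vol. 7, 1990.

[5] N. Alon, B. Bukh and Y. Polyanskiy, "List-decodable zero-rate codes," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[6] V. M. Blinovsky, "Bounds for codes in the case of list decoding of finite volume," *Probl. Inf. Transm.*, vol. 22, 1986.

[7] N. Resch, C. Yuan and Y. Zhang, "Tight bounds on list-decodable and list-recoverable zero-rate codes," in *Proc. ITCS*, 2025.

[8] A. Montanari, "Estimating random variables from random sparse observations," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[9] P. Raghavendra and N. Tan, "Approximating CSPs with global cardinality constraints using SDP hierarchies," in *Proc. SODA*, 2012.

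[10] I. Balla, F. Dräxler, P. Keevash and B. Sudakov, "Equiangular lines and spherical codes in Euclidean space," *Invent. Math.*, vol. 211, 2018.

[11] V. M. Sidelnikov, "New bounds for densest packing of spheres in $n$-dimensional Euclidean space," *Math. USSR Sbornik*, vol. 24, 1974.

[12] N. Alon, "Explicit Ramsey graphs and orthonormal labelings," *Electron. J. Combin.*, vol. 1, 1994.

[13] N. Alon and N. Kahale, "Approximating the independence number via the $\vartheta$-function," *Math. Program.*, vol. 80, 1998.

[14] F. J. MacWilliams and N. J. A. Sloane, *The Theory of Error-Correcting Codes*. North-Holland, 1977.
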